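\documentclass{article}
\usepackage{amsmath, amsthm, amssymb}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notn}[thm]{Notation}
\newtheorem{exa}[thm]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\Kcal}{\mathcal K}
\newcommand{\Ncal}{\mathcal N}
\newcommand{\SSS}{\mathcal S}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\pmmu}{{\pmb\mu}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title{\textbf{Chiodo's formula via formal $r$th roots in $K$-theory}}
\author{Claude}
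\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chiodo's formula computes the Chern character of the direct image of the
universal $r$th root of a line bundle $\Kcal$ on twisted curves.
We give a short proof. In rational $K$-theory, the binomial series provides a
second $r$th root of $\Kcal$. It lives on the coarse curve, so Mumford's
calculation applies to it. The two roots agree away from the nodes, and their
difference is determined by restricting it to the nodes.
The argument needs neither a resolution of singularities nor To\"en's
Riemann--Roch theorem.
\end{abstract}

\tableofcontents

\section{Introduction}
This paper gives a new proof of the main theorem of Chiodo's article \cite{Ch}.
That theorem extends Mumford's formula for the Hodge bundle \cite{Mu} to $r$th
roots of line bundles. It has become a basic tool in the enumerative geometry of
curves; for instance, it enters the calculation of the double ramification cycle
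\cite{JPPZ}. We derive it from Mumford's calculation and from the fact that, in a
$\QQ$-algebra, a unipotent element has exactly one unipotent $r$th root.

\subsection{Main theorem: the Chern character for the universal $r$th root}
Fix $r\ge 1$ and $g,n\ge 0$ with $2g-2+n>0$. An \emph{$r$-stable curve} is a
balanced twisted curve whose coarse space is stable and whose stabilizers are
$\pmmu_r$ at the nodes and trivial elsewhere. Given integers $s,m_1,\dots,m_n$, put
$$\textstyle \omega^{\log}=\omega(\sum_i[x_i])\qquad\text{and}\qquad
\Kcal=(\omega^{\log})^{\otimes s}(-\sum_i m_i[x_i]).$$
The stack $\Mbar^r_{g,n}$ classifies $n$-pointed $r$-stable curves of genus $g$
together with an $r$th root of $\Kcal$. We write $\pi$ for its universal curve and
$\SSS$ for the universal root, and we set
$\kappa_d=\pi_*({\rm c}_1(\omega^{\log})^{d+1})$ and $\psi_i={\rm c}_1(x_i^*\omega)$.

Consider the reduced locus of nodes in the coarse universal curve, and let $\Sing'$
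be its double cover obtained by ordering the two branches. The cotangent lines to the
first and second coarse branches have Chern classes $\psi$ and $\wh\psi$. We set
$$\gamma_{d-1}=\frac{\wh\psi^{\,d}-(-\psi)^d}{\wh\psi+\psi}
=\sum_{a+b=d-1}(-\psi)^a\,\wh\psi^{\,b}\qquad(\text{so that }\gamma_{-1}=0).$$
As a character of the stabilizer of a node, $\SSS$ is the $q$th power of the
cotangent line to the first branch of the twisted curve, for a unique
$q\in\{0,\dots,r-1\}$. This index is locally constant and splits $\Sing'$ into
substacks $\Sing'_q$, with projections $j_q\colon\Sing'_q\to\Mbar^r_{g,n}$.

\begin{thm}[{Chiodo \cite[Thm.~1.1.1]{Ch}}]\label{thm:main}
For all integers $s,m_1,\dots,m_n$ such that $r$ divides $(2g-2+n)s-\sum_i m_i$, and
for all $d\ge0$, we have
\begin{multline*}
\ch_d(R^\bullet\pi_*\SSS)=\frac{B_{d+1}(s/r)}{(d+1)!}\,\kappa_d
-\sum_{i=1}^n\frac{B_{d+1}(m_i/r)}{(d+1)!}\,\psi_i^d\\
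+\frac r2\sum_{q=0}^{r-1}\frac{B_{d+1}(q/r)}{(d+1)!}\,(j_q)_*(\gamma_{d-1})
\end{multline*}
in the rational Chow ring of $\Mbar^r_{g,n}$.
\end{thm}

\subsection{Approaches to the formula}
\paragraph{Earlier proofs.}
The proofs known to us follow one of two routes, both of which appear in \cite{Ch}.

The first route resolves the $A_{r-1}$ singularities of the coarse universal curve.
One then finds a line bundle on the resolution with the same direct image as $\SSS$
and computes intersections along the exceptional chains. In \cite{Ch} this ends with
an identity of Carlitz on Bernoulli numbers. Resolutions are also used by Bertin and
Romagny \cite{BR} and by Chiodo and Holmes \cite{CH2}.

The second route applies To\"en's Riemann--Roch theorem for Deligne--Mumford stacks
\cite{To} and sums the contributions of the components of the inertia stack; see
Tseng \cite[\S7.2.6]{Ts}, \cite[\S3.3]{Ch}, and \cite{CH1}. The calculation is
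shorter, because the geometric work has been moved into To\"en's theorem.

Recently, Len, Molcho, and Nabijou \cite{LMN} used piecewise polynomials to avoid the
resolution in a related formula, which concerns the Hodge bundles of admissible covers.

\paragraph{The formal root.}
After replacing the moduli stack by a quasi-projective base, we compare $\SSS$ with
the finite sum
$$\Kcal^{1/r}=\sum_{l\ge0}\binom{1/r}{l}(\Kcal-1)^l$$
in rational $K$-theory. This is a combination of integer powers of $\Kcal$, so its
direct image is computed on ordinary stable curves. The result is the formula of
Theorem \ref{thm:main} with $B_{d+1}(0)$ in place of each $B_{d+1}(q/r)$.
Away from the nodes the twisted curve is a scheme; there both roots are unipotent,
hence equal. The difference $\SSS-\Kcal^{1/r}$ therefore comes from the nodes, and the
self-intersection formula determines it.

This comparison, Lemma \ref{lem:key}, takes a few lines. It replaces the
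resolution and its combinatorics in the first route, and To\"en's theorem in the
second. Grothendieck Riemann--Roch (GRR) is used only for the universal stable curve,
as in \cite{Mu}, and for a finite morphism of smooth varieties.

\paragraph{Sources of the ingredients.}
Recovering a class from its restriction to a fixed locus, by dividing by
$\lambda_{-1}$ of the conormal bundle, goes back to Atiyah and Segal \cite{AS}. The
same idea underlies Riemann--Roch for stacks \cite{To,Ed}, and the class $E$ in
Lemma \ref{lem:key} is an explicit substitute for the projector onto the untwisted
sector in that theory. Splitting a Riemann--Roch formula into a polynomial part and a
periodic contribution of the singularities is classical; see Reid \cite{Re}.
The sum over roots of unity in Step~3 is a variant of the one in \cite[\S7.2.6]{Ts} and
\cite[\S3.3]{Ch}. To our knowledge, the new point is the use of the formal root on
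the coarse curve.

\subsection{Terminology}
The ground field is $\CC$.

\begin{notn}
Chow groups $A^*$ and Grothendieck groups have rational coefficients. We write $K^0$
for the Grothendieck ring of vector bundles and $K_0$ for the Grothendieck group of
coherent sheaves, which is a $K^0$-module. They coincide on smooth quasi-projective
schemes. An element of a ring is \emph{unipotent} if it differs from $1$ by a nilpotent.
\end{notn}

\begin{notn}
The Bernoulli polynomials have generating function
$ye^{xy}/(e^y-1)=\sum_{m\ge0}B_m(x)y^m/m!$. The degree-$d$ part of the Chern
character is $\ch_d$.
\end{notn}

\subsection{Structure of the paper}
Section \ref{sect:setup} collects standard facts on twisted curves and $K$-theory.
Section \ref{sect:proof} contains the proof, followed by an example.

\section{Previous results on twisted curves and $K$-theory}\label{sect:setup}

\subsection{Families of $r$th roots and their nodes}
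We take the construction of the moduli stack from \cite{Ol} and \cite{Ch_mod}.
The stack $\Mbar^r_{g,n}$ is smooth, proper, and of Deligne--Mumford type. It is flat
and quasi-finite over $\Mbar_{g,n}$, so its coarse space is projective. \'Etale
locally at a node, the universal curve and its coarse curve are
\begin{equation}\label{eq:local}
\big[\Spec\big(\Ocal[z,w]/(zw-t)\big)\big/\pmmu_r\big]\longrightarrow
\Spec\big(\Ocal[\ol z,\ol w]/(\ol z\,\ol w-t^r)\big),
\end{equation}
where $z,w$ have weights $1,-1$ and $\ol z=z^r$, $\ol w=w^r$. The function $t$ belongs
to a system of local coordinates on $\Mbar^r_{g,n}$, and $t^r$ is the coordinate on
$\Mbar_{g,n}$ which smooths the node.

\begin{rem}[reduction to a quasi-projective base]\label{rem:base}
For each $d$, there is a smooth morphism $X\to\Mbar^r_{g,n}$ from a quasi-projective
scheme which induces an isomorphism on $A^d$. This is the usual approximation of
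Totaro and of Edidin and Graham \cite{EG}, which we recall.
A smooth separated Deligne--Mumford stack over $\CC$ with quasi-projective coarse space
is a quotient $[Y/H]$ of an algebraic space by a linear algebraic group
\cite[Thm.~4.4]{Kr}. Choose a representation $V$ of $H$ and an invariant open subset
$V^\circ$ on which $H$ acts freely, with complement of codimension greater than $d$.
The algebraic space $X=(Y\times V^\circ)/H$ is open in the vector bundle
$[(Y\times V)/H]$ and has the same $A^d$ as $[Y/H]$. It is quasi-projective because it
is open in the coarse space of this vector bundle, which is affine over the coarse
space of $[Y/H]$.

All terms of Theorem \ref{thm:main} commute with smooth base change. From now on we
work over such a scheme $X$.
\end{rem}

\begin{rem}[the singular locus]\label{rem:nodes}
Let $\pi\colon\wt C\to X$ be the $r$-stable curve, $S$ the root,
$\ol\pi\colon\ol C\to X$ the coarse curve, and $p\colon\wt C\to\ol C$ the projection.
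The following facts are read off from \eqref{eq:local}.
\begin{enumerate}
\item[a)] The nodes form a smooth substack $\iota\colon\wt Z\hookrightarrow\wt C$ of
codimension two in the smooth stack $\wt C$. Its complement $U$ is an open subscheme of
the quasi-projective scheme $\ol C$. The functor $p_*$ is exact, and we have
$p_*\Ocal=\Ocal$ and $p^*\omega=\omega$. We regard $\Kcal$ as a line bundle on $\ol C$,
so that $S^{\otimes r}\cong p^*\Kcal$.

\item[b)] The morphism $p$ restricts to a gerbe $\wt Z\to Z$. The scheme $Z$ is smooth,
locally given by $\{t=0\}$, and $h\colon Z\to X$ is finite and unramified. Ordering the
branches gives an \'etale double cover $Z'=\bigsqcup_qZ'_q$ of $Z$, which is the base
change of $\Sing'$. We write $j=\bigsqcup_q j_q\colon Z'\to X$, and we keep the letter
$p$ for the gerbe $\wt Z'=\wt Z\times_ZZ'\to Z'$.

\item[c)] On $\wt Z'$, the conormal bundle of $\iota$ is the sum $L\oplus\wh L$ of the
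cotangent lines to the branches. Their $r$th powers descend to the line bundles on $Z'$
with Chern classes $\psi$ and $\wh\psi$. As $t=zw$, the product $L\otimes\wh L$ descends
to the conormal bundle of $j$, whose Chern class is therefore
$$\tau=(\psi+\wh\psi)/r.$$

\item[d)] The pullback of $\Kcal$ to $Z'$ is trivial: the markings avoid the nodes, and
the residue on the first branch trivializes $\omega$.
\end{enumerate}
\end{rem}

\begin{defn}[Chern characters on the gerbe]
Identify the stabilizers of $\wt Z'$ with $\pmmu_r$ through their action on $L$.
A coherent sheaf on $\wt Z'$ splits by weights as
$W=\bigoplus_{k=0}^{r-1}L^{\otimes k}\otimes p^*W_k$, where $W_0=p_*W$. Thus
$K_0(\wt Z')=K^0(\wt Z')$ is free over $K^0(Z')$ with basis $1,L,\dots,L^{r-1}$.
For $\zeta\in\pmmu_r$, let
$$\ch^{(\zeta)}\colon K^0(\wt Z')\to A^*(Z')\otimes\CC$$
be the ring homomorphism which extends $\ch$ and sends $L$ to $\zeta e^{\psi/r}$.
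\end{defn}

Averaging over $\zeta$ selects the weight $0$, so
\begin{equation}\label{eq:average}
\ch(p_*W)=\frac1r\sum_{\zeta\in\pmmu_r}\ch^{(\zeta)}(W).
\end{equation}
A line bundle of weight $k$ whose $r$th power is $p^*M$ is sent to
$\zeta^ke^{{\rm c}_1(M)/r}$. In particular, over $Z'_q$ we have
\begin{equation}\label{eq:values}
\ch^{(\zeta)}(L)=\zeta e^{\psi/r},\qquad
\ch^{(\zeta)}(\wh L)=\zeta^{-1}e^{\wh\psi/r},\qquad
\ch^{(\zeta)}(S)=\zeta^q.
\end{equation}

\subsection{Grothendieck groups and Mumford's calculation}
We use the following classical facts.
\begin{enumerate}
\item[A)] \emph{Unipotence.} A line bundle $M$ on a quasi-projective scheme is unipotent
in $K^0$. Indeed, if $M$ is generated by $N$ sections, their Koszul complex gives
$(1-M^{-1})^N=0$, and every line bundle is a ratio of two globally generated ones.

\item[B)] \emph{Restriction to an open set.} The sequence
$K_0(\wt Z)\xrightarrow{\iota_*}K_0(\wt C)\to K_0(U)$ is exact. The proof for schemes
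\cite[Prop.~7]{BS} applies unchanged, since coherent sheaves and subsheaves extend from
open substacks \cite[Cor.~15.5]{LM}.

\item[C)] \emph{Self-intersection.} Let $\Ncal^\vee$ be the conormal bundle of $\iota$,
and let $\iota^*$ be defined on $K_0(\wt C)$ by $\sum_k(-1)^k\Tor_k(-,\Ocal_{\wt Z})$.
Then $\iota^*\iota_*$ is multiplication by
$\lambda_{-1}\Ncal^\vee=1-\Ncal^\vee+\bigwedge^2\Ncal^\vee$. Indeed, local Koszul
resolutions show that the natural map
$W\otimes\bigwedge^k\Ncal^\vee\to\Tor_k(\iota_*W,\Ocal_{\wt Z})$ is an isomorphism.

\item[D)] \emph{Mumford's calculation} (\cite[\S5, in particular Lem.~5.1]{Mu}; see also
\cite[Ch.~XVII, \S5]{ACG}). Let $\varpi$ be the universal stable curve over
$\Mbar_{g,n}$, let $K={\rm c}_1(\omega_\varpi)$, and let $\nu$ be the morphism to the
universal curve from the stack of nodes with ordered branches. For any line bundle $M$
on the universal curve, GRR reads
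$$\ch(R^\bullet\varpi_*M)=\varpi_*\bigg(e^{{\rm c}_1(M)}\Big(\frac{K}{e^K-1}
+\frac12\sum_{d\ge1}\frac{B_{d+1}(0)}{(d+1)!}\,\nu_*(\gamma_{d-1})\Big)\bigg).$$
\end{enumerate}

\section{Comparing the universal root with the formal root}\label{sect:proof}

\subsection{Proof of the main theorem}
\begin{notn}[rational powers]
By (A), the class $\Kcal-1$ is nilpotent in $K^0(\ol C)$. For $x\in\QQ$ we set
$$\Kcal^x=\sum_{l\ge0}\binom xl(\Kcal-1)^l\in K^0(\ol C).$$
This class is unipotent, depends polynomially on $x$, and is the usual tensor power when
$x$ is a nonnegative integer. Hence $\Kcal^x\Kcal^{y}=\Kcal^{x+y}$ for all $x,y\in\QQ$.
\end{notn}

\begin{proof}[Proof of Theorem \ref{thm:main}]
There are three steps. We compute the direct image of $\Kcal^{1/r}$, we express
$S-p^*\Kcal^{1/r}$ as a class on the nodes, and we push this class forward to $X$.

\medskip
\noindent Step 1. The formal root.

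\begin{lem}\label{lem:formal}
For every $x\in\QQ$ we have
\begin{multline*}
\ch_d(R^\bullet\ol\pi_*\Kcal^x)=\frac{B_{d+1}(sx)}{(d+1)!}\,\kappa_d
-\sum_{i=1}^n\frac{B_{d+1}(m_ix)}{(d+1)!}\,\psi_i^d
+\frac r2\,\frac{B_{d+1}(0)}{(d+1)!}\,j_*(\gamma_{d-1}).
\end{multline*}
\end{lem}
\begin{proof}
Both sides are polynomials in $x$, so we may assume that $x$ is a nonnegative integer.
We then apply (D) to $M=\Kcal^{\otimes x}$ and pull back along the flat morphism
$X\to\Mbar_{g,n}$.

Let $\Lambda={\rm c}_1(\omega^{\log})$ and let $\Delta_i$ be the divisor of the $i$th
marking, so that $K=\Lambda-\sum_i\Delta_i$ and
${\rm c}_1(M)=sx\Lambda-\sum_im_ix\Delta_i$. The markings are disjoint and
$\omega^{\log}$ is trivial along them. Thus all mixed monomials in
$\Lambda,\Delta_1,\dots,\Delta_n$ vanish, and
$$\frac{Ke^{{\rm c}_1(M)}}{e^K-1}=1+\sum_{d\ge0}
\frac{B_{d+1}(sx)\Lambda^{d+1}+\sum_iB_{d+1}(m_ix)(-\Delta_i)^{d+1}}{(d+1)!}.$$
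The direct images of $\Lambda^{d+1}$ and $(-\Delta_i)^{d+1}$ are $\kappa_d$ and
$-\psi_i^d$. This gives the first two terms. For the third, note that $\nu^*M$ is
trivial. Moreover, the base change to $X$ of the stack of ordered nodes over
$\Mbar_{g,n}$ is locally $\{t^r=0\}$, so its fundamental cycle is $r[Z']$.
\end{proof}

\noindent Step 2. The difference of the two roots.
We apply $\ch^{(\zeta)}$ to classes on $\wt Z$, and to classes in $K^0(\wt C)$, by first
pulling them back to $\wt Z'$.

\begin{lem}\label{lem:key}
There is a class $G\in K_0(\wt Z)$ such that $S=p^*\Kcal^{1/r}+\iota_*G$ in $K_0(\wt C)$
and such that, over $Z'_q$, we have $\ch^{(1)}(G)=0$ and
$$\ch^{(\zeta)}(G)=\frac{\zeta^q-1}{(1-\zeta e^{\psi/r})(1-\zeta^{-1}e^{\wh\psi/r})}
\qquad\text{for }\zeta\ne1.$$
\end{lem}
\begin{proof}
In $K^0(\wt C)$, put
$$T=p^*\Kcal^{1/r}\qquad\text{and}\qquad E=\frac1r\sum_{k=0}^{r-1}(ST^{-1})^k.$$
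Since $S^r=T^r$, we have $E\,(S-T)=0$. On the quasi-projective scheme $U$, both $S$ and
$T$ are unipotent by (A). So $E|_U$ is unipotent, hence invertible, and $S|_U=T|_U$.
By (B), we get $S-T=\iota_*G_0$ for some $G_0\in K_0(\wt Z)$.

Set $G=(1-\iota^*E)\,G_0$. By the projection formula, we still have
$$\iota_*G=(1-E)(S-T)=S-T.$$
On $\wt Z'$ we have $T=1$, by Remark \ref{rem:nodes}.(d). Then \eqref{eq:values} gives
$\ch^{(1)}(E)=1$, and so $\ch^{(1)}(G)=0$. Finally, we restrict $\iota_*G=S-T$ to
$\wt Z'$. By (C), we obtain
$$(1-L)(1-\wh L)\,G=S-1.$$
Now apply $\ch^{(\zeta)}$ and use \eqref{eq:values}. For $\zeta\ne1$, the first two
factors become invertible, and the formula follows.
\end{proof}

\noindent Step 3. The contribution of the nodes.
By Lemma \ref{lem:key} and Remark \ref{rem:nodes}.(a), we have
\begin{equation}\label{eq:split}
R^\bullet\pi_*S=R^\bullet\ol\pi_*\Kcal^{1/r}+h_*(p_*G)\qquad\text{in }K_0(X)=K^0(X).
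\end{equation}
We apply the classical GRR theorem \cite{BS} to the finite morphism $h\colon Z\to X$ of
smooth quasi-projective schemes, and we compute on the double cover $Z'$. There, the
relative Todd class is $(e^\tau-1)/\tau$ by Remark \ref{rem:nodes}.(c). Using
\eqref{eq:average} and Lemma \ref{lem:key}, we find
\begin{equation}\label{eq:node}
\ch(h_*p_*G)=\frac12\sum_{q=0}^{r-1}(j_q)_*\Phi_q,
\end{equation}
where
$$\Phi_q=\frac{e^\tau-1}{\tau}\cdot\frac1r\sum_{\zeta\ne1}
\frac{\zeta^q-1}{(1-\zeta e^{\psi/r})(1-\zeta^{-1}e^{\wh\psi/r})}.$$
We evaluate $\Phi_q$ as a power series in independent variables $\psi,\wh\psi$.
The identity
$$\frac{e^\tau-1}{(1-\zeta e^{\psi/r})(1-\zeta^{-1}e^{\wh\psi/r})}
=\frac1{\zeta^{-1}e^{\wh\psi/r}-1}-\frac1{\zeta^{-1}e^{-\psi/r}-1}$$
shows that $\Phi_q=(F_q(\wh\psi)-F_q(-\psi))/\tau$, where
$$F_q(y)=\frac1r\sum_{\zeta\ne1}\frac{\zeta^q-1}{\zeta^{-1}e^{y/r}-1}
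=\frac1r\sum_{\zeta\in\pmmu_r}(\zeta^q-1)\sum_{k=0}^{r-1}\frac{\zeta^{-k}e^{ky/r}}{e^y-1}
=\frac{e^{qy/r}-1}{e^y-1}.$$
The coefficient of $y^d$ in $F_q$ is $(B_{d+1}(q/r)-B_{d+1}(0))/(d+1)!$. Since
$\tau=(\psi+\wh\psi)/r$, we conclude that
\begin{equation}\label{eq:Phi}
\Phi_q=r\sum_{d\ge1}\frac{B_{d+1}(q/r)-B_{d+1}(0)}{(d+1)!}\,\gamma_{d-1}.
\end{equation}
Now take $\ch_d$ of \eqref{eq:split}, using Lemma \ref{lem:formal} with $x=1/r$ for the
first summand and \eqref{eq:node} and \eqref{eq:Phi} for the second. The boundary terms
containing $B_{d+1}(0)$ cancel, and what remains is the formula of the theorem on $X$.
By Remark \ref{rem:base}, it holds on $\Mbar^r_{g,n}$.
\end{proof}

\subsection{An example}
We check the normalizations against the case worked out in \cite[\S3.2]{Ch}.

\begin{exa}[genus one, one marking]
Take $g=n=s=1$ and $m_1=r+1$. On $\Mbar^r_{1,1}$, the classes $\kappa_1$ and $\psi_1$
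have degree $r/24$, and each $(j_q)_*(1)$ has degree $1/r$. For $d=1$ and $x=1/r$, the
expression in Lemma \ref{lem:formal} has degree
$$\frac{B_2(1/r)-B_2(1+1/r)}{2}\cdot\frac r{24}+\frac r{24}=\frac{r-1}{24}.$$
By \eqref{eq:Phi}, the constant term of $\Phi_q$ is $-q(r-q)/2r$. So the nodes contribute
$$-\sum_{q=0}^{r-1}\frac{q(r-q)}{4r^2}=-\frac{r^2-1}{24r}.$$
The total is $\deg\ch_1(R^\bullet\pi_*\SSS)=(1-r)/24r$, the value reached at the end of
\cite[\S3.2]{Ch}.
\end{exa}

\end{document}
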